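\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ls}{Ls}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[Weak singular index pairs]{Weak singular index pairs and the Conley index for singularly perturbed flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

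\begin{abstract}
Conley gave a criterion for a compact set to be an isolating neighbourhood for all small positive values of a singular parameter. The index of such a neighbourhood has been computed from the unperturbed flow only under additional assumptions on the boundary, and the known formula is false without them. We compute the index under Conley's criterion alone. The tool is the multivalued map formed by the limits of orbit segments, together with a weak notion of an index pair for this map. For fast-slow systems with arbitrary fast dynamics, the method gives a spectral sequence leading from the averaged differential inclusion and the index of the fast flow to the index of the full system.
\end{abstract}
\maketitle

\section{Introduction}
A differential equation
\begin{equation}\label{eq:ode}
\dot x=f(x,\eps)=f_0(x)+\eps f_1(x)+\eps^2f_2(x)+\cdots,\qquad x\in\R^n,
\end{equation}
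is singularly perturbed when its flow $\vp_0$ at $\eps=0$ is too degenerate to determine the flows $\vp_\eps$ for small $\eps>0$. Fast-slow systems and the equations of averaging theory are the basic examples. Normally hyperbolic invariant manifolds of $\vp_0$ can be followed to $\eps>0$ by the theory of Fenichel \cite{F79}. Conley \cite{C80} proposed a topological method which needs no hyperbolicity. One first finds a compact set $N$ which is an isolating neighbourhood for small $\eps>0$, although not for $\eps=0$. Then one has to compute the Conley index of the invariant part $S_\eps:=\Inv(N,\vp_\eps)$.

The first task was carried out in \cite{C80}. The set $N$ isolates for small $\eps>0$ provided that
\begin{equation}\label{eq:conley}
\begin{gathered}
\text{each point of $\Inv(N,\vp_0)\cap\bd N$ is a C-slow exit point}\\
\text{or a C-slow entrance point.}
\end{gathered}
\end{equation}
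Roughly, the unperturbed orbit of such a point $z$ tends to an invariant set $K_z$, its guide, on which the averaged perturbation points out of $N$ or into $N$ (see Definition~\ref{df:guide}). The second task was taken up by Mischaikow, Mrozek and Reineck \cite{MMR99}; see also the account in \cite{K10}. They showed that the index is the cohomology of the pair $(N,L)$, where
\begin{equation}\label{eq:L}
L:=\rho(\cl N^-,\vp_0)\cup W^u\Big(\bigcup\cR(K_z)\Big).
\end{equation}
Here $N^-$ is the immediate exit set for $\vp_0$, $\rho$ is the forward orbit in $N$, $W^u$ is the unstable set in $N$, $\cR$ is the chain recurrent set, and the union runs over the slow exit points on $\bd N$. Their theorem has three further assumptions. The remaining points of $\Inv(N,\vp_0)\cap\bd N$ must be \emph{strict} slow entrance points, which means that no orbit of $\vp_\eps$ leaves $N$ near them. These points must lie outside $\cl N^-$. Finally, $L$ must be closed. The assumptions already fail for the van der Pol oscillator in a disc or in a square, and in the square \eqref{eq:L} gives a wrong answer (see Example~\ref{ex:vdp}). As far as we know, the problem of computing the index under \eqref{eq:conley} alone has remained open.

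We solve this problem. The limits of orbit segments of $\vp_\eps$ define a multivalued map $F$ on $N$. We introduce weak singular index pairs for $F$ and determine when they exist (see Theorem~\ref{thm:exist}). We prove that the cohomology of any such pair is the Conley index of $S_\eps$, and that a compact pair also gives the shape of the homotopy index (see Theorem~\ref{thm:main}). Under \eqref{eq:conley} we then write down a pair in terms of $\vp_0$ and the guides only (see Theorem~\ref{thm:conley}). This pair need not be compact, so in this generality our formula is cohomological. Since arbitrary sets are allowed, no closedness assumption is needed.

The main use of \cite{MMR99} has been in fast-slow systems, where Gedeon, Kokubu, Mischaikow, Oka and Reineck \cite{GKMOR99,GKMO06} computed the index of neighbourhoods assembled from tubes and boxes along slow manifolds. For systems with no slow manifold and any number of slow variables, we obtain a spectral sequence converging to the index (see Theorem~\ref{thm:fs}). Its input is the index of the fast flow and the averaged differential inclusion of Artstein and Vigodner \cite{AV96}. This does not follow from the singular continuation principle of Carbinatto and Rybakowski \cite{CR02}, which requires a single valued limit semiflow. The idea of comparing index pairs of $\vp_\eps$ with neighbourhoods of a limit pair goes back to \cite{MMR99}.

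The paper is arranged in the following way. Section 2 contains two motivating examples, and Section 3 collects preliminaries. In Section 4 we define the limit map and weak singular index pairs. Section 5 provides the properties of these pairs which are used in Section 6 to compute the index. Section 7 treats neighbourhoods satisfying \eqref{eq:conley}, and Section 8 treats fast-slow systems. In Section 9 we return to the two examples.

\section{Averaged drift: two motivating examples}
Condition \eqref{eq:conley} involves only averages of the perturbation, whereas strictness is a pointwise condition. The difference appears as soon as the guide is a periodic orbit.

\begin{ex}\label{ex:vdp}
Consider the van der Pol oscillator
\[
\dot x_1=x_2,\qquad \dot x_2=-x_1+\eps(1-x_1^2)x_2 .
\]
The flow $\vp_0$ is a rotation, and $\frac{d}{dt}|x|^2=2\eps(1-x_1^2)x_2^2$. On the circle $K:=\{|x|=3\}$ the function $2(1-x_1^2)x_2^2$ has mean value $-\frac{45}{4}$. Consequently, the points of $K$ are C-slow entrance points of the disc bounded by $K$. They are not all strict, because for every $\eps>0$ orbits leave the disc through the arcs where $|x_1|<1$.

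Now take the square $N:=[-3,3]^2$. Then $\Inv(N,\vp_0)$ is the same disc, and it touches $\bd N$ at four C-slow entrance points. The set $\cl N^-$ consists of four half-sides which end at these points. Hence $L$ is the circle $K$ with four segments attached, and $H^*(N,L)$ is $\Z$ in degree $2$. The true index is $\Z$ in degree $0$, as we shall see in Section~\ref{sec:ex}.
\end{ex}

\begin{ex}\label{ex:twist}
Fix an integer $k\geq1$ and consider, for $x,y\in\mathbb{C}$, the system
\[
\dot x=y\,\bar x^{\,k}+p(x,y),\qquad \dot y=\eps g(x,y).
\]
Here $g$ is smooth, and $p$ is a polynomial in $x,\bar x$ of degree less than $k$ with coefficients smooth in $y$. Let $B:=\{1\leq|y|\leq2\}$ and let $D$ be a large disc in the $x$-plane. Assume that for $y\in\bd B$ the average of $g(\cdot,y)$ with respect to each invariant probability measure of the fast flow in $D$ points strictly into $B$. The fast equilibria and periodic orbits may bifurcate as $y$ varies, so there need not be a slow manifold. In Section~\ref{sec:ex} we show that the index of $\Inv(D\times B,\vp_\eps)$ is $\Z/(k+1)$ in degree $2$. In particular, it is not the product of a fast index and a slow index.
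\end{ex}

\section{Preliminaries}
Let $X$ be a locally compact metric space and let $N\subset X$ be compact. For a flow $\psi$ on $X$, the sets $\Inv^+(N,\psi)$, $\Inv^-(N,\psi)$ and $\Inv(N,\psi)$ consist of the points whose forward, backward and full orbit, respectively, lies in $N$. They are compact. We call $N$ an \emph{isolating neighbourhood} if $\Inv(N,\psi)\subset\Int N$. For $Y\subset N$ put
\[
\rho(Y,\psi):=\{\psi(t,y)\mid y\in Y,\ t\geq0,\ \psi([0,t],y)\subset N\}.
\]
The set $Y$ is \emph{positively invariant in $N$} if $\rho(Y,\psi)=Y$. For a sequence of sets $Y_n\subset N$, the upper limit $\Ls Y_n$ is the set of all accumulation points of sequences $y_n\in Y_n$, where we allow passing to a subsequence of indices. Upper limits as $\eps\to0$ are defined in the same way.

A \emph{pair} is written $P=(P_1,P_2)$, with $P_2\subset P_1$. Inclusions of pairs are understood componentwise. A \emph{neighbourhood} of a compact pair $C$ in $N$ is a compact pair $U$ in $N$ such that $C_i\subset\Int_NU_i$ for $i=1,2$.

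\begin{df}
A pair $Q$ of compact sets, both positively invariant in $N$, is an \emph{index pair in $N$} if $\Inv(N,\psi)\subset\Int(Q_1\setminus Q_2)$ and every orbit which starts in $Q_1$ and leaves $N$ meets $Q_2$ before it leaves.
\end{df}

The last condition holds whenever $Q_1\cap\bd N\subset Q_2$. The pointed homotopy type of $Q_1/Q_2$ is the \emph{homotopy Conley index} of $S:=\Inv(N,\psi)$. The \emph{cohomological index} is $CH^*(S):=H^*(Q)$, where $H^*$ is Alexander--Spanier cohomology with coefficients in a fixed ring. In the examples the ring is $\Z$. We use two classical facts.

\begin{thm}[{\cite[Chapters III, IV]{C78}, \cite[Sections 4, 6]{S85}}]\label{thm:classical}
\mbox{}
\begin{itemize}
\item[(i)] An inclusion $Q\subset Q'$ of index pairs in $N$ for the same flow induces a homotopy equivalence $Q_1/Q_2\to Q_1'/Q_2'$.
\item[(ii)] Let $\Lambda$ be a closed Euclidean ball and let $(\psi_\lambda)_{\lambda\in\Lambda}$ be a continuous family of flows on $X$. Let $Q$ be an index pair for the product flow $(x,\lambda)\mapsto(\psi_\lambda(t,x),\lambda)$ on $X\times\Lambda$, and write $Q^J$ for its part over $J\subset\Lambda$. Then each slice $Q^\lambda$ is an index pair for $\psi_\lambda$. Every point of $\Lambda$ has a compact connected neighbourhood $J$ such that, for all $\lambda\in J$, the inclusion $Q^\lambda\subset Q^J$ induces a homotopy equivalence of the quotient spaces.
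\end{itemize}
\end{thm}

In what follows $E$ stands for any one of the contravariant functors
\[
E(C)=H^q(C_1,C_2),\qquad E(C)=[C_1/C_2,Y]
\]
on compact pairs. In the second formula $Y$ is a pointed compact polyhedron and the brackets denote pointed homotopy classes. Each such $E$ is homotopy invariant and turns the inclusions in Theorem~\ref{thm:classical} into bijections. It is also \emph{continuous}: $E(C)$ is the direct limit of $E(U)$ over the neighbourhoods $U$ of $C$ (see \cite{MS82,Sp66}). For an arbitrary pair $P$ we define
\begin{equation}\label{eq:cc}
E(P):=\varprojlim\,\{E(C)\mid C\subset P\text{ a compact pair}\}.
\end{equation}
For a compact pair this changes nothing.

We shall use a version of the standard construction of index pairs from forward orbits.

\begin{df}
For a compact pair $U$ in $N$ put
\[
Z:=U_2\cup\big(\rho(U_1,\psi)\cap\bd N\big),\qquad
Q(U,\psi):=\big(\rho(U_1,\psi),\rho(Z,\psi)\big).
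\]
We call $U$ \emph{admissible} for $\psi$ if
\begin{itemize}
\item[(A1)] $\Inv^-(N,\psi)\subset\Int_NU_1$,
\item[(A2)] $\Inv^+(N,\psi)\cap Z=\emptyset$.
\end{itemize}
\end{df}

Clearly $U\subset Q(U,\psi)$, and $Q(U,\psi)$ increases with $U$.

\begin{lm}\label{lm:Q}
If $U$ is admissible, then $N$ is an isolating neighbourhood and $Q:=Q(U,\psi)$ is an index pair in $N$ with $Q_1\cap\bd N\subset Q_2$. Conversely, every isolating neighbourhood contains an admissible pair.
\end{lm}
\begin{proof}
Consider orbit segments in $N$ of duration $t_n$, from $x_n\to x$ to $y_n\to y$. If a subsequence of $t_n$ is bounded, then $y\in\rho(x,\psi)$. If $t_n\to\infty$, then $x\in\Inv^+(N,\psi)$ and $y\in\Inv^-(N,\psi)$. Together with (A1) this shows that $Q_1$ is compact. Hence $Z$ is compact, and by (A2) so is $Q_2$. By (A2) again, $Q_2$ misses $\Inv^+(N,\psi)$. Thus $\Inv(N,\psi)$ lies in $\Int_NU_1\setminus Q_2$. It misses $\bd N$, because $Q_1\cap\bd N\subset Q_2$. The first claim follows.

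For the converse, let $Y_n$ be the closed $\frac1n$-neighbourhood of $\Inv^-(N,\psi)$ in $N$. The same alternative gives $\Ls\rho(Y_n,\psi)\subset\Inv^-(N,\psi)$. This set misses $\Inv^+(N,\psi)\cap\bd N$, so $(Y_n,\emptyset)$ is admissible for large $n$.
\end{proof}

\section{Definition of the limit map and of a weak singular index pair}
Let $(\vp_\eps)_{0<\eps\leq1}$ be a continuous family of flows on $X$. We do not assume that it converges as $\eps\to0$. Put
\[
S_\eps:=\Inv(N,\vp_\eps),\qquad
\Sigma:=\Ls S_\eps,\qquad
\Sigma^\pm:=\Ls\Inv^\pm(N,\vp_\eps).
\]

\begin{df}
The \emph{limit map} is the multivalued map $F$ on $N$ defined as follows: $y\in F(x)$ if there are sequences $\eps_n\to0$, $x_n\to x$ and $y_n\to y$ such that $y_n\in\rho(x_n,\vp_{\eps_n})$.
\end{df}

This is a parametrized form of the first prolongation \cite{AS64}. The graph of $F$ is closed, so $F$ maps compact sets to compact sets. Moreover, $x\in F(x)$ for all $x\in N$. Reversing time replaces $F$ by its inverse and does not change $\Sigma$. The alternative used in the proof of Lemma~\ref{lm:Q} gives the following.

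\begin{lm}\label{lm:alt}
Suppose that the family extends continuously to $\eps=0$. Then $\Sigma\subset\Inv(N,\vp_0)$. If $y\in F(x)$, then either $y\in\rho(x,\vp_0)$, or $x\in\Inv^+(N,\vp_0)$ and $y\in\Inv^-(N,\vp_0)$.
\end{lm}

\begin{df}\label{df:wsip}
A pair $P$ of arbitrary subsets of $N$ is a \emph{weak singular index pair} in $N$ if
\begin{itemize}
\item[(a)] $F(P_i)\subset P_i$ for $i=1,2$,
\item[(b)] $P_1\cap\bd N\subset P_2$,
\item[(c)] $\Sigma\subset P_1\setminus P_2$.
\end{itemize}
\end{df}

Conditions (a) and (b) have the form of two of the axioms of a weak index pair of a multivalued map in \cite{BM16}. The index theory of that paper does not apply to $F$, since every point is fixed by $F$ and the values of $F$ need not be acyclic. Note that we ask neither for compactness nor for $\Sigma$ to lie in the interior of $P_1$.

For $Y\subset N$ put $F^\infty(Y):=\bigcup_{k\geq0}F^k(Y)$.

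\begin{thm}\label{thm:exist}
A weak singular index pair in $N$ exists if and only if no finite orbit of $F$ which starts and ends in $\Sigma$ meets $\bd N$.
\end{thm}
\begin{proof}
Put $P_1:=F^\infty(\Sigma)$ and $P_2:=F^\infty(P_1\cap\bd N)$. This pair satisfies (a) and (b), and it satisfies (c) exactly under the stated condition. Every weak singular index pair contains it. Hence, if one exists, then $P_2\cap\Sigma=\emptyset$.
\end{proof}

If the condition is merely weakened to $\Sigma\subset\Int N$, then $F$ and $\Sigma$ no longer determine the index.

\begin{ex}
Let $N$ be the closed unit disc in $\R^2$ and let $\psi(t,x):=e^{-t}x$. Choose a continuous family of homeomorphisms $h_\eps$ which fix the origin and the complement of $N$, with the following property. For each $n$ there are two finite sets on one radius, the first lying farther from the origin than the second, which $h_{1/n}$ carries onto $\frac1n$-dense subsets of $N$. Let $\vp_\eps$ be the conjugate of $\psi$ by $h_\eps$. Then $\Sigma=\{0\}$ and $F(x)=N$ for all $x\in N$. The time-reversed family has the same $F$ and $\Sigma$. But the first family has the index of a sink and the second has the index of a source.
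\end{ex}

\section{Properties of weak singular index pairs}
Throughout this section $P$ is a weak singular index pair in $N$. We abbreviate $Q(U,\vp_\eps)$ to $Q(U,\eps)$.

\begin{lm}\label{lm:sigma}
We have $\Sigma^-\subset P_1$ and $\Sigma^+\cap P_2=\emptyset$.
\end{lm}
\begin{proof}
Let $y_n\in\Inv^-(N,\vp_{\eps_n})$ converge to $y$, with $\eps_n\to0$. The $\alpha$-limit set of $y_n$ lies in $S_{\eps_n}$, so its backward orbit contains a point $x_n$ within $\frac1n$ of $S_{\eps_n}$. A subsequence of $x_n$ converges to some $x\in\Sigma$, and $y\in F(x)$. Thus $\Sigma^-\subset F(\Sigma)\subset P_1$. By symmetry, $F(x)$ meets $\Sigma$ for every $x\in\Sigma^+$. By (a) and (c) such a point cannot lie in $P_2$.
\end{proof}

For a compact pair $C\subset P$ define a pair $\widehat C$ by
\[
\widehat C_2:=F\big(C_2\cup(F(C_1)\cap\bd N)\big),\qquad
\widehat C_1:=F(C_1)\cup\widehat C_2 .
\]
It is compact, and $C\subset\widehat C\subset P$ by (a) and (b).

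\begin{lm}\label{lm:approx}
Let $C\subset P$ be a compact pair with $\Sigma^-\subset C_1$, and let $V$ be a neighbourhood of $\widehat C$. For every sufficiently small neighbourhood $U$ of $C$ there is a $\delta>0$ such that, for all $\eps\in(0,\delta]$, the pair $U$ is admissible for $\vp_\eps$ and $Q(U,\eps)\subset V$.
\end{lm}
\begin{proof}
Let $U^n$ be the pair of closed $\frac1n$-neighbourhoods of $C_1$ and $C_2$ in $N$. Take any sequence $\eps_n\to0$ and put
\[
Y_n:=\rho(U^n_1,\vp_{\eps_n}),\qquad Z_n:=U^n_2\cup(Y_n\cap\bd N).
\]
The definition of $F$ gives, one after another,
\[
\Ls Y_n\subset F(C_1),\quad
\Ls Z_n\subset C_2\cup(F(C_1)\cap\bd N),\quad
\Ls\rho(Z_n,\vp_{\eps_n})\subset\widehat C_2 .
\]
Hence $Q(U^n,\eps_n)\subset V$ for large $n$. Since $\Ls Z_n\subset P_2$, Lemma~\ref{lm:sigma} shows that $Z_n$ misses $\Inv^+(N,\vp_{\eps_n})$ for large $n$.

The sequence $\eps_n$ was arbitrary. Therefore there is one $n$ for which both (A2) and the inclusion in $V$ hold for $U^n$ and all $\eps\leq\frac1n$. Otherwise we could choose, for every $n$, an $\eps_n\leq\frac1n$ violating one of them. Both properties pass to every neighbourhood $U\subset U^n$ of $C$. Finally, $\Sigma^-\subset\Int_NU_1$ yields (A1) for small $\eps$.
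\end{proof}

\begin{lm}\label{lm:image}
Let $U$ be admissible for $\vp_\eps$ for all $\eps\in(0,\delta]$. Then the image of the restriction map $E(Q(U,\eps))\to E(U)$ is the same for all $\eps\in(0,\delta]$.
\end{lm}
\begin{proof}
It suffices to prove that the image is locally constant in $\eps$. Let $\Lambda\subset(0,\delta]$ be a compact interval. The pair $U\times\Lambda$ in $N\times\Lambda$ is admissible for the product flow on $X\times\Lambda$. Lemma~\ref{lm:Q} gives an index pair $Q\supset U\times\Lambda$ whose slices are the pairs $Q(U,\eps)$. Let $J$ be an interval as in Theorem~\ref{thm:classical}(ii) and let $\eps\in J$. Since $E(Q^J)\to E(Q(U,\eps))$ is bijective, the image in question is the image of the composition
\[
E(Q^J)\to E(U\times J)\to E(U).
\]
The second arrow is induced by $u\mapsto(u,\eps)$. By homotopy invariance it does not depend on $\eps\in J$.
\end{proof}

We denote this image by $I(U)$.

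\section{Computation of the Conley index}
Let $P$ be a weak singular index pair and put $C^0:=(\Sigma^-,\emptyset)$. We call a compact pair $C\subset P$ \emph{large} if it contains $\widehat{C^0}$. The large pairs are cofinal among the compact pairs in $P$.

\begin{thm}\label{thm:main}
Let $P$ be a weak singular index pair in $N$. Then for all sufficiently small $\eps>0$ the set $N$ is an isolating neighbourhood for $\vp_\eps$, and
\[
CH^*(S_\eps)\cong H^*(P).
\]
For every large $C$ this group is isomorphic to $\im\big(H^*(\widehat C)\to H^*(C)\big)$. If $P$ is compact, then $P_1/P_2$ has the pointed shape of the homotopy Conley index of $S_\eps$.
\end{thm}
\begin{proof}
For a large $C$, let $\cU(C)$ be the family of those neighbourhoods of $C$ which are admissible for all small $\eps$. By Lemma~\ref{lm:approx} it contains all sufficiently small neighbourhoods. In particular, $N$ isolates for small $\eps$ by Lemma~\ref{lm:Q}. We divide the rest of the proof into four steps.

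\emph{Step 1.} Let $U\in\cU(C)$. Then $U$ is a neighbourhood of $\widehat{C^0}$. Lemma~\ref{lm:approx}, applied to $C^0$ with $V=U$, gives a pair $U^0$ such that for small $\eps$ it is admissible and
\[
Q(U^0,\eps)\subset U\subset Q(U,\eps).
\]
The composite inclusion induces a bijection by Theorem~\ref{thm:classical}(i). Hence $E(Q(U,\eps))\to E(U)$ is injective, and we obtain a bijection
\begin{equation}\label{eq:bij}
E(Q(U,\eps))\to I(U)\qquad\text{for all small }\eps .
\end{equation}

\emph{Step 2.} Let $C,C'$ be large, and let $U\in\cU(C)$ and $U'\in\cU(C')$ satisfy $U\subset U'$. Then $Q(U,\eps)\subset Q(U',\eps)$. By \eqref{eq:bij} and Theorem~\ref{thm:classical}(i), restriction maps $I(U')$ bijectively onto $I(U)$.

Take first $C'=C$. It follows that the image $I(C)$ of $I(U)$ in $E(C)$ does not depend on $U\in\cU(C)$. Moreover, $I(U)\to I(C)$ is bijective. Indeed, by continuity, two elements with the same restriction to $C$ have the same restriction to a smaller member of $\cU(C)$, and so they are equal. Now let $C\subset C'$ and choose $U\subset U'$. We conclude that restriction maps $I(C')$ bijectively onto $I(C)$.

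\emph{Step 3.} We claim that for large $C$
\begin{equation}\label{eq:swallow}
\im\big(E(\widehat C)\to E(C)\big)=I(C).
\end{equation}
The inclusion $\supset$ follows from Step 2. Conversely, by continuity an element of $E(\widehat C)$ is the restriction of some $v\in E(V)$, where $V$ is a neighbourhood of $\widehat C$. By Lemma~\ref{lm:approx} there is a $U\in\cU(C)$ such that $U\subset Q(U,\eps)\subset V$ for small $\eps$. The restriction of $v$ to $U$ therefore lies in $I(U)$, and its restriction to $C$ lies in $I(C)$.

\emph{Step 4.} By \eqref{eq:swallow}, the component at a large $C$ of any element of the inverse limit \eqref{eq:cc} lies in $I(C)$. By Step 2 the sets $I(C)$ form an inverse system of bijections. Hence, for a fixed large $C$, a fixed $U\in\cU(C)$ and all small $\eps$,
\[
E(P)\cong I(C)\cong I(U)\cong E(Q(U,\eps)).
\]
Taking $E=H^q$ proves the statements on cohomology.

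If $P$ is compact, then $P$ is large and $\widehat P=P$. Thus the inclusion $P\subset Q(U,\eps)$ induces a bijection for every $E$. The choice of $U$ and the bound on $\eps$ do not depend on $E$. A map of pointed compacta which induces bijections on $[\,\cdot\,,Y]$ for all pointed compact polyhedra $Y$ is a pointed shape equivalence \cite{MS82}. This completes the proof.
\end{proof}

Suppose that $P_1$ is locally compact and $P_2$ is closed in $P_1$. Then $H^*(P)$ is the usual Alexander--Spanier cohomology of the pair. Indeed, by Steps 2 and 3 the cohomology groups of a compact exhaustion satisfy the Mittag-Leffler condition, and \cite[Proposition 2.7.1]{KS90} applies.

\section{Construction of the pair for Conley's singular isolating neighbourhoods}
In this section $X=\R^n$, and $\vp_\eps$, $0\leq\eps\leq1$, is the flow of \eqref{eq:ode}. We assume that $f$ is of class $C^1$ and that, for the orders $m$ used below, its expansion up to $\eps^m$ has a remainder which is $o(\eps^m)$ uniformly on compact sets. After a modification of $f$ far from $N$, the flows are globally defined.

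Put $S:=\Inv(N,\vp_0)$. Write $\rho^+(Y):=\rho(Y,\vp_0)$, and let $\rho^-(Y)$ be the same set for the reversed flow. For a compact invariant set $K\subset S$ put
\begin{align*}
W^s(K)&:=\{x\in\Inv^+(N,\vp_0)\mid\omega(x)\subset K\},\\
W^u(K)&:=\{x\in\Inv^-(N,\vp_0)\mid\alpha(x)\subset K\}.
\end{align*}
Let $\cR(K)$ be the chain recurrent set of $\vp_0$ restricted to $K$. It is compact and invariant, and it contains every $\alpha$- or $\omega$-limit set which lies in $K$ \cite{C78}. For each $T>0$ it is also the chain recurrent set of the time $T$ map on $K$ \cite{H95}.

\begin{df}[{cf.\ \cite{C80,MMR99}}]\label{df:guide}
A compact $\vp_0$-invariant set $K\subset S$ is an \emph{exit guide} if there are a compact neighbourhood $O$ of $\cR(K)$, an integer $m\geq1$ and $C^1$ functions $l_0,\dots,l_m$ near $O$ such that
\begin{itemize}
\item[(G1)] $l_0\leq0$ on $S\cap O$, and $K\cap O=\{x\in S\cap O\mid l_0(x)=0\}$;
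\item[(G2)] the functions $g_j:=\sum_{i=0}^j\nabla l_i\cdot f_{j-i}$ vanish on $O$ for $j<m$, and $g_m$ has strictly positive averages on $\cR(K)$, that is, for some $T>0$,
\[
\int_0^Tg_m(\vp_0(t,x))\,dt>0\qquad\text{for all }x\in\cR(K).
\]
\end{itemize}
A point $z\in S$ is a \emph{C-slow exit point} with guide $K$ if $\omega(z)\subset K$. \emph{Entrance guides} and \emph{C-slow entrance points} are obtained by reversing time.
\end{df}

\begin{lm}\label{lm:return}
If $K$ is an exit guide, then $S\cap W^u(K)=K$.
\end{lm}
\begin{proof}
Let $x\in S\cap W^u(K)$. Then $\alpha(x)\subset\cR(K)$, so a tail of the backward orbit of $x$ lies in $O$. Since $g_0=0$, the function $l_0$ is constant on this tail. The constant is its value on $\alpha(x)$, which is $0$. By (G1) the tail lies in $K$, and hence so does $x$. The other inclusion is clear.
\end{proof}

The next lemma is a form of the estimate behind Conley's theorem. We prove it because we need to know where the orbits go before they leave $N$.

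\begin{lm}\label{lm:trap}
Let $K$ be an exit guide, let $\eps_n\to0$, and let $\gamma_n$ be an orbit of $\vp_{\eps_n}$. Suppose that $a_n\leq b_n\leq\infty$, that $c_n\to\infty$, and that $\gamma_n(t)\in N$ for $a_n-c_n\leq t\leq b_n+c_n$. If $\dist(\gamma_n(a_n),K)\to0$, then
\[
\sup_{a_n\leq t\leq b_n}\dist(\gamma_n(t),K)\to0,
\]
and $b_n<\infty$ for large $n$.
\end{lm}
\begin{proof}
\emph{Step 1.} Put $l(x,\eps):=\sum_{i=0}^m\eps^il_i(x)$. On $O$ the derivative of $l(\cdot,\eps)$ along $\vp_\eps$ is $\eps^m(g_m+o(1))$, uniformly. By (G2) and compactness there are $\kappa>0$ and an open neighbourhood $V\subset O$ of $\cR(K)$ such that, for $x\in V$ and small $\eps>0$, we have $\vp_\eps([0,T],x)\subset O$ and
\begin{equation}\label{eq:gain}
l(\vp_\eps(T,x),\eps)\geq l(x,\eps)+\kappa\eps^m .
\end{equation}

\emph{Step 2.} We claim that there are $\eta>0$ and an integer $\nu$ with the following property. If $\eps$ is small and the points $x_k=\vp_\eps(kT,x)$, $0\leq k\leq k_0$, all lie within $\eta$ of $K$, then $x_k\notin V$ for at most $\nu$ indices $k$.

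Choose an open neighbourhood $V'$ of $\cR(K)$ with $\cl V'\subset V$. No point of the compact set $K\setminus V'$ is chain recurrent for the time $T$ map of $\vp_0$ on $K$. Hence there are $\beta>0$ and a cover of $K\setminus V'$ by finitely many sets, say $\nu$ of them, such that no $\beta$-chain of this map visits one of the sets twice. Let $q_k\in K$ be a point nearest to $x_k$. If $\eta$ and $\eps$ are small, then the points $q_k$ form a $\beta$-chain, and $q_k\notin V'$ whenever $x_k\notin V$. The claim follows.

\emph{Step 3.} Suppose that the first assertion fails. Passing to a subsequence and decreasing $b_n$, we may assume that $b_n$ is the first time after $a_n$ at which $\dist(\gamma_n,K)$ takes a fixed value $\eta'\in(0,\eta]$. Put $x_{n,k}:=\gamma_n(a_n+kT)$ for $0\leq k\leq k_n:=\lfloor(b_n-a_n)/T\rfloor$. Since $c_n\to\infty$, every limit of such points lies in $S$.

Mark the indices $0$ and $k_n$, the indices $k$ with $x_{n,k}\notin V$, and the neighbours of the latter in $\{0,\dots,k_n\}$. By Step 2 at most $3\nu+2$ indices are marked. For consecutive marked indices $k<k'$, either $k'=k+1$, or all of $x_{n,k},\dots,x_{n,k'}$ lie in $V$. Pass to a subsequence along which the number of marked indices is constant, the marked points converge to $p_0,\dots,p_r\in S$, and the same case occurs between the $i$th and the $(i+1)$st marked index for all $n$.

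We have $p_0\in K$. Suppose that $p_i\in K$. In the first case $p_{i+1}=\vp_0(T,p_i)\in K$. In the second case both points lie in $O$, and \eqref{eq:gain} gives $l_0(p_{i+1})\geq l_0(p_i)=0$. Then $p_{i+1}\in K$ by (G1). Thus $p_r\in K$. The point $\gamma_n(b_n)$ is reached from $x_{n,k_n}$ in time less than $T$, so its distance from $K$ tends to $0$. This contradicts $\eta'>0$.

\emph{Step 4.} Suppose that $b_n=\infty$ for a large $n$. By Steps 2 and 3, all but finitely many of the points $\gamma_n(a_n+kT)$, $k\geq0$, lie in $V$. Then \eqref{eq:gain} shows that $l(\cdot,\eps_n)$ is unbounded on the compact set $O$, which is impossible.
\end{proof}

\begin{prop}\label{prop:guide}
Let $K$ be an exit guide and let $x\in W^s(K)$. Then $F(x)\subset\rho^+(x)\cup W^u(K)$ and $x\notin\Sigma$.
\end{prop}
\begin{proof}
Let $y\in F(x)$. Take orbit segments $\gamma_n:[0,t_n]\to N$ of $\vp_{\eps_n}$ with $\eps_n\to0$, $\gamma_n(0)\to x$ and $\gamma_n(t_n)\to y$. If $y\notin\rho^+(x)$, then $t_n\to\infty$ and $y\in\Inv^-(N,\vp_0)$. Let $p\in\alpha(y)$ and choose $s_j\to\infty$ with $\vp_0(-s_j,y)\to p$. For each $j$ choose $n\geq j$ so large that $t_n\geq j+s_j$ and
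\[
|\gamma_n(j)-\vp_0(j,x)|<\tfrac1j,\qquad
|\gamma_n(t_n-s_j)-\vp_0(-s_j,y)|<\tfrac1j .
\]
Since $\omega(x)\subset K$, Lemma~\ref{lm:trap} applies to the intervals $[j,t_n-s_j]$, with $c_j=\min(j,s_j)$. It gives $p\in K$. Hence $y\in W^u(K)$.

If $x\in\Sigma$, then there are full orbits $\gamma_n$ in $N$ with $\gamma_n(0)\to x$. The same choice of $n$ lets us apply Lemma~\ref{lm:trap} to the intervals $[j,\infty)$, which contradicts its last assertion.
\end{proof}

Now assume \eqref{eq:conley}. Write $S\cap\bd N=Z^-\cup Z^+$, where $Z^-$ consists of C-slow exit points and $Z^+$ of C-slow entrance points. Choose a guide $K_z^\pm$ for each $z\in Z^\pm$, and define
\begin{align*}
A^-&:=\rho^+\Big(\big(\bd N\setminus\Inv^+(N,\vp_0)\big)\cup Z^-\Big)\cup\bigcup_{z\in Z^-}W^u(K^-_z),\\
A^+&:=\rho^-\Big(\big(\bd N\setminus\Inv^-(N,\vp_0)\big)\cup Z^+\Big)\cup\bigcup_{z\in Z^+}W^s(K^+_z).
\end{align*}

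\begin{thm}\label{thm:conley}
Let $N\subset\R^n$ be a compact set satisfying \eqref{eq:conley}. Then $(N\setminus A^+,A^-\setminus A^+)$ is a weak singular index pair in $N$. Consequently, for all sufficiently small $\eps>0$,
\[
CH^*(S_\eps)\cong H^*(N\setminus A^+,\,A^-\setminus A^+).
\]
\end{thm}
\begin{proof}
We first show that $F(A^-)\subset A^-$ and $A^-\cap\Sigma=\emptyset$. Let $x\in A^-$, and note that $\rho^+(A^-)=A^-$. If $x\notin\Inv^+(N,\vp_0)$, then Lemma~\ref{lm:alt} gives $F(x)\subset\rho^+(x)$ and $x\notin\Sigma$. If $x\in\Inv^+(N,\vp_0)$, then for some $z\in Z^-$ either $x\in\rho^+(z)$ or $x\in S\cap W^u(K^-_z)$. The latter set equals $K^-_z$ by Lemma~\ref{lm:return}. In both cases $x\in W^s(K^-_z)$, and Proposition~\ref{prop:guide} gives $F(x)\subset A^-$ and $x\notin\Sigma$.

Reversing time, we get $F(N\setminus A^+)\subset N\setminus A^+$ and $A^+\cap\Sigma=\emptyset$. Conditions (a) and (c) follow. A point of $\bd N$ lies in $S$, or outside $\Inv^+(N,\vp_0)$, or outside $\Inv^-(N,\vp_0)$. Hence $\bd N\subset A^-\cup A^+$, which is (b). The formula now follows from Theorem~\ref{thm:main}.
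\end{proof}

Thus the perturbation affects the cohomological index only through the sets $Z^\pm$ and their guides. If the right-hand side is nonzero, then $S_\eps\neq\emptyset$ for all small $\eps>0$.

\section{Fast-slow systems and the averaged inclusion}
Let $\vp_\eps$, $0\leq\eps\leq1$, be the flow of the $C^1$ system
\[
\dot x=f(x,y,\eps),\qquad\dot y=\eps g(x,y,\eps),\qquad(x,y)\in\R^n\times\R^d,
\]
and let $\pi(x,y):=y$. Let $M\subset\R^n\times\R^d$ and $B\subset\R^d$ be compact sets such that
\begin{equation}\label{eq:H}
\Inv(M,\vp_0)\cap\pi^{-1}(B)\subset\Int M .
\end{equation}
Put $N:=M\cap\pi^{-1}(B)$. For $y\in B$, the slice $S^y$ of $\Inv(M,\vp_0)$ is an isolated invariant set of the fast flow. We assume nothing else about it.

By compactness, \eqref{eq:H} also holds over a compact neighbourhood $B'$ of $B$. Regard $\vp_0$ as a product flow on $\R^n\times B'$. Lemma~\ref{lm:Q} gives an index pair $Q$ in $M\cap\pi^{-1}(B')$ such that, over $B$, we have $Q_1\cap\bd M\subset Q_2$. Let $\cH^q$ be the $q$th Leray sheaf of $\pi$ on the pair $Q$, restricted to $B$. Its stalk at $y$ is $H^q(Q^y)=CH^q(S^y)$. It is locally constant by Theorem~\ref{thm:classical}(ii), applied to small balls in $B'$. It does not depend on the index pair, by Theorem~\ref{thm:classical}(i), because the intersection of two index pairs is an index pair.

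Following \cite{AV96}, define for $y\in B$
\[
G(y):=\Big\{\int g(\cdot,\cdot,0)\,d\mu\ \Big|\ \mu\text{ is a $\vp_0$-invariant probability measure on }S^y\Big\}.
\]
The graph of $G$ is compact and its values are convex, possibly empty. Hence locally uniform limits of solutions of
\begin{equation}\label{eq:incl}
\dot y\in G(y),\qquad y\in B,
\end{equation}
are solutions \cite{AC84}. We write $\Inv^+(B,G)$, $\Inv^-(B,G)$ and $\Inv(B,G)$ for the compact sets of values at time $0$ of solutions on $[0,\infty)$, $(-\infty,0]$ and $\R$. The following averaging principle is known \cite{AV96}; we include its short proof.

\begin{lm}\label{lm:avg}
Let $\eps_n\to0$ and let $\gamma_n$ be orbit segments of $\vp_{\eps_n}$ in $N$. The functions $y_n(s):=\pi(\gamma_n(s/\eps_n))$ have a common Lipschitz constant, and every locally uniform limit $y$ of them solves \eqref{eq:incl}.
\end{lm}
\begin{proof}
The Lipschitz bound is clear. For $a<b$ in the interior of the domain of $y$, push the normalized Lebesgue measure on $[a/\eps_n,b/\eps_n]$ forward by $\gamma_n$. A subsequence of these measures converges weakly to a probability measure $\mu_{a,b}$ on $N\cap\pi^{-1}(y([a,b]))$. It is $\vp_0$-invariant, since the lengths of the intervals tend to infinity and $\vp_{\eps_n}\to\vp_0$. Moreover,
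\[
\frac{y(b)-y(a)}{b-a}=\int g(\cdot,\cdot,0)\,d\mu_{a,b}.
\]
If $y$ is differentiable at $a$, let $b\to a$. A weak limit of the measures $\mu_{a,b}$ is invariant and is supported in $S^{y(a)}$. Hence $\dot y(a)\in G(y(a))$.
\end{proof}

\begin{df}
A compact pair $(B_1,B_2)$ in $B$ is a \emph{weak index pair for $G$} if both sets are positively invariant under all solutions of \eqref{eq:incl}, and
\[
\Inv^-(B,G)\subset B_1,\qquad\Inv^+(B,G)\cap B_2=\emptyset,\qquad B_1\cap\bd B\subset B_2 .
\]
\end{df}

\begin{thm}\label{thm:fs}
Assume \eqref{eq:H} and $\Inv(B,G)\subset\Int B$. Then a weak index pair $(B_1,B_2)$ for $G$ exists, and $N$ is an isolating neighbourhood for all small $\eps>0$. For any such pair there is a spectral sequence
\[
E_2^{pq}=H^p(B_1,B_2;\cH^q)\ \Longrightarrow\ CH^{p+q}(S_\eps).
\]
\end{thm}
\begin{proof}
\emph{Step 1.} Put $B_1:=\Inv^-(B,G)$. This set is compact and positively invariant. Solutions can be concatenated, so the compact set $B_1\cap\bd B$ misses $\Inv^+(B,G)$. The durations of the solutions starting in this set are therefore bounded. Let $B_2$ consist of $B_1\cap\bd B$ and all points reached by these solutions. Then $B_2$ is compact, positively invariant and disjoint from $\Inv^+(B,G)$. Thus a weak index pair exists.

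\emph{Step 2.} Let $(B_1,B_2)$ be any weak index pair for $G$. We show that
\[
P_1:=Q_1\cap\pi^{-1}(B_1),\qquad P_2:=P_1\cap\big(Q_2\cup\pi^{-1}(B_2)\big)
\]
form a weak singular index pair in $N$.

Since $Q$ is an index pair, $Q_1$ contains $\Inv^-(N,\vp_0)$ and $Q_2$ misses $\Inv^+(N,\vp_0)$. By Lemma~\ref{lm:alt}, $F$ maps each set $Q_i\cap N$ into itself. Next, let $w'\in F(w)$ be a limit along orbit segments of duration $t_n$, and apply Lemma~\ref{lm:avg}. If a subsequence of $\eps_nt_n$ is bounded, then $\pi(w')$ equals $\pi(w)$ or is reached from it by a solution of \eqref{eq:incl}. If $\eps_nt_n\to\infty$, then $\pi(w)\in\Inv^+(B,G)$ and $\pi(w')\in\Inv^-(B,G)$. Hence $F$ maps each set $\pi^{-1}(B_i)\cap N$ into itself. This proves (a).

Condition (b) follows from $\bd N\subset\bd M\cup\pi^{-1}(\bd B)$. Finally, Lemmas~\ref{lm:alt} and~\ref{lm:avg} give
\[
\Sigma\subset\Inv(N,\vp_0)\cap\pi^{-1}(\Inv(B,G))\subset P_1\setminus P_2,
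\]
which is (c).

\emph{Step 3.} The pair $P$ is compact. By Theorem~\ref{thm:main}, the set $N$ isolates for small $\eps>0$, and
\[
CH^*(S_\eps)\cong H^*(P)\cong H^*_c(P_1\setminus P_2).
\]
The set $P_1\setminus P_2$ is the part of $Q_1\setminus Q_2$ over $B_1\setminus B_2$. The Leray spectral sequence with compact supports of its projection onto $B_1\setminus B_2$ (see \cite{KS90}) has the second term $H^p_c(B_1\setminus B_2;\cH^q)=H^p(B_1,B_2;\cH^q)$.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~\ref{thm:fs}, take coefficients in a field and suppose that the sheaves $\cH^q$ are constant on $B_1$. If $H^*(B_1,B_2)\neq0$ and $CH^*(S^y)\neq0$ for $y\in B_1$, then $S_\eps\neq\emptyset$ for all small $\eps>0$.
\end{cor}
\begin{proof}
Here $E_2^{pq}=H^p(B_1,B_2)\otimes CH^q(S^y)$. Take the largest $p$ and the largest $q$ for which the factors are nonzero. No nonzero differential starts or ends at this term, so $CH^{p+q}(S_\eps)\neq0$.
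\end{proof}

\section{Examples}\label{sec:ex}
\begin{ex}
Consider Example~\ref{ex:vdp} with $N=[-3,3]^2$. Take $m=1$, $l_0=|x|^2-9$ and $l_1=0$. For the reversed equation we have $g_0=0$ and $g_1=-2(1-x_1^2)x_2^2$, and the mean of $g_1$ on $K$ is $\frac{45}{4}$. Thus $K$ is an entrance guide for the four points of $S\cap\bd N$, and we may take $Z^-=\emptyset$.

Every point of $N$ with $|x|>3$ lies on a circle which leaves $N$. Hence $A^+=N\cap\{|x|\geq3\}$ and $A^-\subset A^+$. The pair in Theorem~\ref{thm:conley} is $(\{|x|<3\},\emptyset)$, and so
\[
CH^q(S_\eps)=\begin{cases}\Z&\text{for }q=0,\\0&\text{otherwise.}\end{cases}
\]
This is the index of the attractor bounded by the limit cycle. For the closed disc of radius $3$ we get $A^+=K$ and the same pair.
\end{ex}

\begin{ex}
Consider Example~\ref{ex:twist}. Write $x=re^{i\alpha}$, $y=|y|e^{i\theta}$ and $\beta:=\theta-(k+1)\alpha$. For $p=0$ the fast equation becomes
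\[
\dot r=|y|r^k\cos\beta,\qquad\dot\beta=-(k+1)|y|r^{k-1}\sin\beta .
\]
On a circle $r=R$, the function $\dot r$ has $2(k+1)$ simple zeros, and $\ddot r>0$ at each of them. For large $R$ this remains true after $p$ is added, uniformly for $y$ near $B$. Hence $D=\{r\leq R\}$ is an isolating block whose exit set consists of $k+1$ disjoint arcs. The arcs are permuted cyclically as $y$ goes once around $B$. In particular, \eqref{eq:H} holds for $M=D\times B'$, where $B'$ is a slightly larger annulus.

It follows that $\cH^q=0$ for $q\neq1$. The stalk of $\cH^1$ is $\Z^{k+1}/\Z(1,\dots,1)$, and its monodromy $\tau$ is the cyclic shift. The map $\tau-\mathrm{id}$ is injective on this group and has cokernel $\Z/(k+1)$.

The graph of $G$ is compact, so the vectors of $G$ point inward, with radial component bounded away from zero, on a closed collar of $\bd B$. Therefore $\Inv(B,G)\subset\Int B$, and a slightly smaller closed annulus $B_1$, with $B_2=\emptyset$, is a weak index pair for $G$. Theorem~\ref{thm:fs} gives
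\[
CH^q(S_\eps)=\begin{cases}\Z/(k+1)&\text{for }q=2,\\0&\text{otherwise.}\end{cases}
\]
Thus, for all small $\eps>0$, the system has a full orbit in $D\times B$, although its rational index vanishes.
\end{ex}

\end{document}
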